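# A short proof of the scaling limit of discrete optimal transport, with a sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gladbach, Kopfer and Maas proved three results on the dynamical transport distance of a finite volume mesh. It is asymptotically at most the Wasserstein distance, it converges to that distance in the Gromov–Hausdorff sense under an isotropy condition, and this condition is essentially necessary. We give short elementary proofs of all three. For the upper bound we move a bump of variable radius and apply the divergence theorem in each cell. For the lower bound we test with a single Hopf–Lax function. No heat flow, elliptic regularity, finite volume error analysis or compactness of curves is used. The proofs need weaker hypotheses and give an error of order $h^{2/3}$ plus the isotropy defect, uniformly over all probability measures. The exponent $2/3$ is optimal in this generality.

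## 1. Setting and results

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$ be bounded, open and convex, with diameter $D$. Let $W_2$ be the quadratic Wasserstein distance on $\mathcal P(\overline\Omega)$.

**Meshes.** A *mesh* $\mathcal T$ is a finite partition of $\overline\Omega$ into convex cells $K$, together with distinct points $x_K\in\overline K$. Here a convex cell is a Borel set lying between a nonempty open convex set and its closure. Put $h=\max_K\operatorname{diam}K$.

Distinct cells are neighbours, written $K\sim L$, if the *face* $\sigma=\sigma_{KL}=\overline K\cap\overline L$ has positive $(d-1)$-dimensional measure $|\sigma|$. In that case set
$$d_\sigma=d_{KL}=|x_L-x_K|\le 2h,\qquad n_{KL}=(x_L-x_K)/d_{KL}.$$
Sums over $\sigma$ count each face once.

For $\zeta\in(0,1]$, a *$\zeta$-mesh* is a mesh with $n_{KL}\perp\sigma_{KL}$ for all neighbours and $B(x_K,\zeta h)\subset K$ for all cells. On such a mesh $n_{KL}$ is the outer normal of $K$ on $\sigma_{KL}$. Constants $C$ depend only on $\Omega$ and $\zeta$.

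**The discrete distance.** Each face carries a *mean* $\theta_{KL}:[0,\infty)^2\to[0,\infty)$. It is continuous, concave and positively 1-homogeneous, with $\theta_{KL}(1,1)=1$ and $\theta_{KL}(a,b)=\theta_{LK}(b,a)$. For $m\in\mathcal P(\mathcal T)$ and $\psi,\eta\in\mathbb R^{\mathcal T}$ define
$$\hat m_\sigma=\theta_{KL}\Big(\frac{m(K)}{|K|},\frac{m(L)}{|L|}\Big),\qquad \mathcal A(m,\psi)=\sum_{\sigma}\frac{|\sigma|}{d_\sigma}\,\hat m_\sigma\,(\psi(L)-\psi(K))^2,$$
$$\mathcal A^*(m,\eta)=\sup_\psi\{2\langle\psi,\eta\rangle-\mathcal A(m,\psi)\},\qquad \mathcal W(m_0,m_1)^2=\inf\int_0^1\mathcal A^*(m_t,\dot m_t)\,dt .$$
The infimum runs over absolutely continuous curves in $\mathcal P(\mathcal T)$ from $m_0$ to $m_1$. This is the metric introduced in [2, 3, 4].

Let $P\mu(K)=\mu(K)$, and let $W(m_0,m_1)$ be the $W_2$-distance between the measures $\sum_K m_i(K)\delta_{x_K}$, $i=0,1$. Moving the mass of each cell to $x_K$ shows that
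$$|W(P\mu_0,P\mu_1)-W_2(\mu_0,\mu_1)|\le 2h. \tag{1}$$

**Isotropy.** *Weights* are numbers $\lambda_{KL}\ge0$ with $\lambda_{KL}+\lambda_{LK}=1$. The means are *compatible* with the weights if $\theta_{KL}(a,b)\le\lambda_{KL}a+\lambda_{LK}b$. Put
$$M_K=\frac1{|K|}\sum_{L\sim K}\lambda_{KL}\,|\sigma_{KL}|\,d_{KL}\;n_{KL}\otimes n_{KL},$$
and let $\Lambda$ be the largest eigenvalue of any $M_K$. A sequence of meshes with $h\to0$ is *asymptotically isotropic* if $\limsup\Lambda\le1$. This is equivalent to [1, Definition 1.3].

### 1.2 Previous results

Gromov–Hausdorff convergence was first proved by Gigli and Maas [5] for the square lattice on the torus. García Trillos [6] treated point clouds. The theorem for general meshes is the following.

**Theorem (Gladbach–Kopfer–Maas [1, Theorems 1.1, 1.4, 1.7 and Corollary 1.5]).** *Consider $\zeta$-meshes with $h\to0$. Assume also that $|\sigma|\ge\zeta h^{d-1}$ for every face and that the means are smooth on $(0,\infty)^2$.*

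1. *For all $\mu_0,\mu_1\in\mathcal P(\overline\Omega)$, $\limsup\mathcal W(P\mu_0,P\mu_1)\le W_2(\mu_0,\mu_1)$.*
2. *If the meshes are asymptotically isotropic and the means are compatible, then $\mathcal W(P\mu_0,P\mu_1)\to W_2(\mu_0,\mu_1)$ uniformly. Hence $(\mathcal P(\mathcal T),\mathcal W)\to(\mathcal P(\overline\Omega),W_2)$ in the Gromov–Hausdorff sense.*
3. *Suppose the means have uniformly bounded second derivatives near $(1,1)$, and let $\lambda_{KL}=\partial_1\theta_{KL}(1,1)$. Suppose there are a unit vector $\xi$, a nonempty open $U\subset\Omega$ and $c>0$ such that $\liminf\sum_{K\subset V}|K|(\xi\cdot M_K\xi-1)_+\ge c|V|$ for all open $V\subset U$. Then the inequality in part 1 is strict for some $\mu_0,\mu_1$.*

The proof in [1] regularises by the Neumann heat flow, using Gaussian kernel bounds, Bakry–Émery estimates and a local logarithmic Sobolev inequality. It also needs $H^2$-regularity on convex domains, a finite volume error estimate, a discrete Poincaré inequality, coarse a priori bounds in both directions, time mollification and the Arzelà–Ascoli theorem. No rate is given.

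Lavenant [7] recast this approach in an abstract framework that also covers time discretisation. His proof uses regularisation of curves and a controllability estimate, assumes a smooth boundary, and is not quantitative. The homogenisation theorems [8, 9] concern periodic or stationary random graphs.

Rates are known for related problems. Natale and Todeschi [10] obtain first order for finite volume schemes when the continuous solution is smooth and positive. Ishida and Lavenant [11] obtain $\sqrt h$ for arbitrary measures, for a different scheme on the torus. Slepčev and Warren [12] obtain a square-root rate for a nonlocal-to-local limit.

### 1.3 What is new

We prove two inequalities that hold on a fixed mesh.

**Theorem 1.** *Let $m_0,m_1\in\mathcal P(\mathcal T)$ and write $W=W(m_0,m_1)$.*

*(a) On a $\zeta$-mesh, with any means,*
$$\mathcal W(m_0,m_1)\le W+C\,h^{2/3}\,W^{1/3}.$$

*(b) On any mesh, with compatible means and weights,*
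$$W\le\sqrt\Lambda\;\mathcal W(m_0,m_1)+16\sqrt d\;h\,\big(1+\log(D/h)\big).$$

Part 1 of the theorem of [1] follows from (a) and (1), uniformly in $\mu_0,\mu_1$. Part (a) also gives $\mathcal W\le C$. Combining (a), (b) and (1) therefore yields the following.

**Corollary 2.** *On a $\zeta$-mesh with compatible means, for all $\mu_0,\mu_1\in\mathcal P(\overline\Omega)$,*
$$|\mathcal W(P\mu_0,P\mu_1)-W_2(\mu_0,\mu_1)|\le C\big(h^{2/3}+(\Lambda-1)_+\big).$$
*Since $P$ is onto, the same bound holds for the Gromov–Hausdorff distance.*

This contains part 2. It also gives the convergence of geodesics [1, Corollary 1.6]. Indeed, let $Qm$ be the measure with density $m(K)/|K|$ on each $K$, so that $PQm=m$. Under asymptotic isotropy, weak convergence $Qm_i\to\mu_i$ then implies $\mathcal W(m_0,m_1)\to W_2(\mu_0,\mu_1)$. Thus the identity $\mathcal W(m_s,m_t)=|t-s|\,\mathcal W(m_0,m_1)$ passes to the limit.

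We obtain part 3 under a weaker anisotropy assumption.

**Theorem 3.** *Consider $\zeta$-meshes with $h\to0$. Suppose the means are $C^2$, with uniformly bounded second derivatives, on a fixed neighbourhood of $(1,1)$. Let $\lambda_{KL}=\partial_1\theta_{KL}(1,1)$. If for some unit vector $\xi$*
$$\liminf\sum_{K}|K|\,|\xi\cdot M_K\xi-1|>0,$$
*then $\limsup\mathcal W(P\mu_0,P\mu_1)<W_2(\mu_0,\mu_1)$ for some $\mu_0,\mu_1$.*

None of these results needs a lower bound on the face areas, and Theorem 1 needs no smoothness of the means. Sections 2 and 3 prove Theorem 1, and Section 4 proves Theorem 3. Section 5, which is not needed for these proofs, shows that the exponent $2/3$ is optimal. Besides calculus and basic properties of $W_2$, we use only the divergence theorem and finite-dimensional linear programming duality.

**Ideas and credit.** Three points make the proof short.

- Lemma 5 estimates the discrete cost without any lower bound on the density. We can therefore use compactly supported bumps.
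- A bump of radius $\zeta h$ centred at $x_K$ projects exactly to $\delta_K$. One explicit curve therefore joins two Dirac masses, with no correction at the endpoints.
- The optimal Hopf–Lax function is already $C^{1,1}$ in space at intermediate times, so it needs no regularisation.

Several ingredients are known. Integrating a flux over faces and applying the divergence theorem to $x-x_K$ are standard finite volume devices [5, 10, 13]. Inequality (5) below is a smooth form of the "isotropy on average" of [1]. Reduction to Dirac masses appears in [14, 1], for bounds with a non-sharp constant. Testing with Hopf–Lax functions is the method of Kuwada [15], and Hamilton–Jacobi duality is used for error bounds in [11, 12]. The $C^{1,1}$ property goes back to Lasry and Lions [16]. The oscillating perturbation in Section 4 is the idea of [1].

### 1.4 Three immediate facts

First, a concave 1-homogeneous function is superadditive. Hence each mean is nondecreasing and $\theta_{KL}(a,b)\ge\min(a,b)$.

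Second, $\mathcal A$ is concave in $m$, so $\mathcal A^*$ is jointly convex. Scaling $\psi$ in the definition of $\mathcal A^*$ gives, whenever $\mathcal A^*(m,\eta)<\infty$,
$$\langle\psi,\eta\rangle^2\le\mathcal A(m,\psi)\,\mathcal A^*(m,\eta). \tag{2}$$

Third, suppose that $J_{KL}=-J_{LK}$ and $\eta(K)+\sum_{L\sim K}J_{KL}=0$ for all $K$. Then $\langle\psi,\eta\rangle=\sum_\sigma J_{KL}(\psi(L)-\psi(K))$. Young's inequality gives, with $0/0=0$,
$$\mathcal A^*(m,\eta)\le\mathcal K(m,J):=\sum_\sigma\frac{d_\sigma J_{KL}^2}{|\sigma|\,\hat m_\sigma}. \tag{3}$$

## 2. The upper bound

In this section $\mathcal T$ is a $\zeta$-mesh.

**Lemma 4.** *If $w\in C^1(\overline K)$ is nonnegative, then*
$$\zeta h\int_{\partial K}w\le d\int_K w+h\int_K|\nabla w|. \tag{4}$$
*If $\rho\in C^1(\mathbb R^d)$ vanishes outside $\Omega$ and $v$ is a $C^1$ vector field, then*
$$\Big|\sum_\sigma d_\sigma\int_\sigma\rho\,(v\cdot n_{KL})^2-\int\rho|v|^2\Big|\le h\int|\operatorname{div}(\rho\,v\otimes v)|. \tag{5}$$

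*Proof.* By convexity and the inner ball condition, the outer normal $n$ of $K$ satisfies $(x-x_K)\cdot n\ge\zeta h$ on $\partial K$. The divergence theorem for the field $w(x)(x-x_K)$ gives (4).

For (5), apply the divergence theorem on $K$ to the field $((x-x_K)\cdot v)\,\rho v$. Its divergence is $\rho|v|^2+(x-x_K)\cdot\operatorname{div}(\rho\,v\otimes v)$. Now sum over $K$. There is no contribution from $\partial\Omega$, and the two integrands on $\sigma_{KL}$ add up to
$$\rho\,(v\cdot n_{KL})\,\big((x-x_K)-(x-x_L)\big)\cdot v=d_\sigma\,\rho\,(v\cdot n_{KL})^2.\qquad\square$$

**Lemma 5.** *Let $\rho\in C^1(\mathbb R^d)$ be a probability density vanishing outside $\Omega$. Let $v$ be a $C^1$ vector field with $|v|\le V$ on $\{\rho>0\}$. Put $m=P\rho$ and $J_{KL}=\int_{\sigma_{KL}}\rho\,v\cdot n_{KL}$. Then*
$$\mathcal K(m,J)\le\int\rho|v|^2+h\int|\operatorname{div}(\rho\,v\otimes v)|+ChV^2\|\nabla\rho\|_\infty\sum_{K:\,m(K)>0}|K| .$$

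*Proof.* Write $\rho_K=m(K)/|K|$ and $G=\|\nabla\rho\|_\infty$. On $\overline K$ define
$$w_K=\rho\,\big(\rho-\min_{\overline K}\rho\big).$$
Then $0\le w_K\le hG\rho$ and $|\nabla w_K|\le2G\rho$. By (4),
$$\int_{\partial K}w_K\le\frac{d+2}{\zeta}\,G\,|K|\,\rho_K. \tag{6}$$

If $\rho_K=0$, then $\rho$ vanishes on $\overline K$, so the faces of $K$ carry no flux and cost nothing. For any other face $\sigma$, label its two cells so that $0<\rho_K\le\rho_L$. Then $\hat m_\sigma\ge\rho_K$, and $\rho^2\le\rho_K\rho+w_K$ on $\sigma$. By Cauchy–Schwarz,
$$\frac{d_\sigma J_{KL}^2}{|\sigma|\,\hat m_\sigma}\le\frac{d_\sigma}{\rho_K}\int_\sigma\rho^2(v\cdot n_{KL})^2\le d_\sigma\int_\sigma\rho\,(v\cdot n_{KL})^2+\frac{2hV^2}{\rho_K}\int_\sigma w_K .$$
Sum over these faces and use (5) and (6). $\square$

**Proof of Theorem 1(a).**

*Step 1: the cost of moving a bump.* Fix a smooth even probability density $g$ supported in the unit ball. Since $\Omega$ is convex, so is
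$$\Sigma=\{(c,r)\in\mathbb R^{d+1}:\ r\ge\zeta h,\ B(c,r)\subset\Omega\}.$$
Given an absolutely continuous curve $p_t=(c_t,r_t)$ in $\Sigma$, set
$$\rho_t(x)=r_t^{-d}g\Big(\frac{x-c_t}{r_t}\Big),\qquad v_t(x)=\dot c_t+\dot r_t\,\frac{x-c_t}{r_t},\qquad m_t=P\rho_t .$$
The curve $m_t$ is absolutely continuous, and $\partial_t\rho_t+\operatorname{div}(\rho_tv_t)=0$ for almost every $t$. Integrating over $K$ gives $\dot m_t(K)+\sum_LJ_{KL}=0$, with $J$ as in Lemma 5.

Since $g$ is even, $\int\rho_t|v_t|^2\le|\dot p_t|^2$. On $B(c_t,r_t)$ we have $|v_t|\le2|\dot p_t|$. By scaling,
$$\int|\operatorname{div}(\rho_t\,v_t\otimes v_t)|\le C|\dot p_t|^2/r_t,\qquad\|\nabla\rho_t\|_\infty\le Cr_t^{-d-1}.$$
The cells of positive mass lie in $B(c_t,r_t+h)$, whose volume is at most $Cr_t^d$ because $r_t\ge\zeta h$. Hence (3) and Lemma 5 give
$$\mathcal A^*(m_t,\dot m_t)\le\Big(1+\frac{Ch}{r_t}\Big)|\dot p_t|^2. \tag{7}$$

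*Step 2: two Dirac masses.* Let $K\ne L$ be any two cells and put $\ell=|x_K-x_L|$. The segment $q_t=((1-t)x_K+tx_L,\ \zeta h)$ lies in $\Sigma$. The bumps at its ends project to $\delta_K$ and $\delta_L$.

Let $B(x_*,R)$ be a largest ball in $\Omega$, so that $q_*=(x_*,R)\in\Sigma$. We inflate the bump along the way by bending the segment towards $q_*$:
$$p_t=(1-s_t)q_t+s_tq_*,\qquad s_t=a\min(t,1-t)^{2/3},\qquad a=\frac{(h\ell^2)^{1/3}}D\le1 .$$
This curve lies in $\Sigma$, has the same endpoints as $q_t$, and has radius $r_t\ge\max(\zeta h,Rs_t)$.

Write $\dot p_t=\dot q+u_t$, where $\dot q$ is constant with $|\dot q|=\ell$ and $u_t=\dot s_t(q_*-q_t)-s_t\dot q$. Then $\int_0^1u_t\,dt=0$, so $\int_0^1|\dot p_t|^2dt=\ell^2+\int_0^1|u_t|^2dt$. Also $|u_t|\le C|\dot s_t|$, because $s_t\le|\dot s_t|$. By (7),
$$\mathcal W(\delta_K,\delta_L)^2\le\ell^2+C\int_0^1\dot s_t^2\,dt+Ch\ell^2\int_0^1\frac{dt}{s_t}\le\ell^2+Ca^2+\frac{Ch\ell^2}a\le\ell^2+Ch^{2/3}\ell^{4/3}.$$

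*Step 3: superposition.* Let $(\pi_{KL})$ be an optimal coupling for $W(m_0,m_1)$. Let $m^{KL}_t$ be the curve from Step 2, taken constant if $K=L$. Then $\sum\pi_{KL}m_t^{KL}$ joins $m_0$ to $m_1$. By convexity of $\mathcal A^*$ and Jensen's inequality,
$$\mathcal W(m_0,m_1)^2\le\sum_{K,L}\pi_{KL}\big(|x_K-x_L|^2+Ch^{2/3}|x_K-x_L|^{4/3}\big)\le W^2+Ch^{2/3}W^{4/3}.$$
Taking square roots proves (a). $\square$

## 3. The lower bound

**Proof of Theorem 1(b).**

*Step 1: the test function.* By linear programming duality there are $a,b\in\mathbb R^{\mathcal T}$ with
$$b_L-a_K\le\tfrac12|x_K-x_L|^2\quad\text{for all }K,L,\qquad\langle b,m_1\rangle-\langle a,m_0\rangle=\tfrac12W^2 .$$
Define
$$\phi_0(y)=\max_L\big(b_L-\tfrac12|y-x_L|^2\big),\qquad\phi_s(x)=\min_{y\in\overline\Omega}\Big(\phi_0(y)+\frac{|x-y|^2}{2s}\Big)\quad(0<s\le1).$$
Then $\phi_0(x_K)\le a_K$ and $\phi_1(x_L)\ge b_L$, so
$$\tfrac12W^2\le\sum_K\phi_1(x_K)\,m_1(K)-\sum_K\phi_0(x_K)\,m_0(K). \tag{8}$$

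The function $\phi_0$ is $D$-Lipschitz on $\overline\Omega$, and $\phi_0+\frac12|\cdot|^2$ is convex. For $0<s<1$, the function $F_x(y)=\phi_0(y)+|x-y|^2/(2s)$ is therefore strongly convex. Its minimiser $y$ over $\overline\Omega$ satisfies
$$F_x(y')\ge F_x(y)+\frac{1-s}{2s}\,|y'-y|^2\qquad(y'\in\overline\Omega). \tag{9}$$
The minimiser is unique, hence continuous in $(s,x)$. An increment of $\phi$ in $(s,x)$ lies between the increments of $F$ with $y$ frozen at the old and at the new minimiser. It follows that $\phi$ is $C^1$ for $0<s<1$, with
$$\nabla\phi_s(x)=\frac{x-y}s,\qquad\partial_s\phi_s=-\tfrac12|\nabla\phi_s|^2. \tag{10}$$

For $x\in\overline\Omega$, the inequality $F_x(y)\le F_x(x)$ gives $|x-y|\le2Ds$. Thus $|\nabla\phi_s(x)|\le2D$, and $\phi_s(x)\to\phi_0(x)$ as $s\to0$. Continuity at $s=1$ is clear, so $s\mapsto\phi_s(x)$ is Lipschitz on $[0,1]$.

Let $y,y'$ be the minimisers for $x,x'$. Adding the two instances of (9) gives
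$$(1-s)|y-y'|^2\le(x-x')\cdot(y-y').$$
Hence $|y-y'|\le|x-x'|/(1-s)$, and by (10) $\nabla\phi_s$ is $\frac2{s(1-s)}$-Lipschitz. Apply the mean value theorem on $[x_K,x_L]$, which has length at most $2h$. The two bounds on $\nabla\phi_s$ give, for $K\sim L$,
$$\Big|\frac{\phi_s(x_L)-\phi_s(x_K)}{d_{KL}}-n_{KL}\cdot\nabla\phi_s(x_K)\Big|\le\omega(s):=8\min\Big\{D,\frac h{\min(s,1-s)}\Big\}. \tag{11}$$
Note that $\int_0^1\omega\le16h(1+\log(D/h))$.

*Step 2: its discrete energy.* Fix $m\in\mathcal P(\mathcal T)$ and $0<s<1$. Put
$$\psi(K)=\phi_s(x_K),\qquad G^2=\sum_Km(K)|\nabla\phi_s(x_K)|^2,\qquad\alpha_{KL}=\frac{m(K)}{|K|}\lambda_{KL}|\sigma_{KL}|d_{KL}.$$
In this step, sums involving $\alpha_{KL}$ run over ordered pairs of neighbours. Compatibility gives
$$\mathcal A(m,\psi)\le\sum\alpha_{KL}\Big(\frac{\psi(L)-\psi(K)}{d_{KL}}\Big)^2 .$$
By the definition of $\Lambda$,
$$\sum\alpha_{KL}\big(n_{KL}\cdot\nabla\phi_s(x_K)\big)^2\le\Lambda G^2,\qquad\sum\alpha_{KL}=\sum_Km(K)\operatorname{tr}M_K\le d\Lambda .$$
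So (11) and Minkowski's inequality yield
$$\sqrt{\mathcal A(m,\psi)}\le\sqrt\Lambda\,\big(G+\sqrt d\,\omega(s)\big). \tag{12}$$

*Step 3: integration along a curve.* Let $(m_t)$ be a curve of finite action from $m_0$ to $m_1$, and let $\delta>0$. We run $\phi$ at the speed of this curve. Set
$$u_t=\delta+\sqrt{\Lambda\,\mathcal A^*(m_t,\dot m_t)},\qquad\ell=\int_0^1u_t\,dt,\qquad s(t)=\frac1\ell\int_0^tu_\tau\,d\tau .$$
Let $\psi_t$ and $G_t$ be as in Step 2, with $m=m_t$ and $s=s(t)$. The function $t\mapsto\langle\psi_t,m_t\rangle$ is absolutely continuous. By (10), (2) and (12), for almost every $t$,
$$\frac d{dt}\langle\psi_t,m_t\rangle\le-\tfrac12\dot s\,G_t^2+\ell\dot s\,\big(G_t+\sqrt d\,\omega(s)\big)\le\dot s\,\big(\tfrac12\ell^2+\ell\sqrt d\,\omega(s)\big).$$
Integrating and using (8) gives $W^2\le\ell^2+2\ell\sqrt d\int_0^1\omega$. Therefore
$$W\le\ell+\sqrt d\int_0^1\omega\le\delta+\sqrt\Lambda\,\Big(\int_0^1\mathcal A^*(m_t,\dot m_t)\,dt\Big)^{1/2}+16\sqrt d\,h\big(1+\log(D/h)\big).$$
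Let $\delta\to0$ and take the infimum over curves. $\square$

This completes the proof of Theorem 1, and hence of Gromov–Hausdorff convergence.

## 4. Necessity of isotropy

**Proof of Theorem 3.** The numbers $\lambda_{KL}$ are weights, by monotonicity of the means and Euler's identity. Let $q$ be the function equal to $\xi\cdot M_K\xi$ on each cell $K$. By (4) with $w=1$,
$$0\le q\le 2h\max_K\frac{|\partial K|}{|K|}\le\frac{2d}\zeta .$$

*Step 1: an oscillation.* Let $\chi\in C_c^1(\Omega)$. The averages of $\chi$ over a cell and over any of its faces differ by $O(h)$. Using $\lambda_{KL}+\lambda_{LK}=1$, and then (5) with $\rho=\chi$ and $v=\xi$, we get
$$\int q\chi=\sum_\sigma d_\sigma(\xi\cdot n_{KL})^2\int_\sigma\chi+O(h)=\int\chi+O(h).$$
Thus $q\to1$ weakly-\* in $L^\infty(\Omega)$.

Since $q$ is bounded, the hypothesis provides an open set $B$ with $\overline B\subset\Omega$ and $\liminf\int_B|q-1|>0$. Let $B_h$ be the union of the cells contained in $B$, so that $|B\setminus B_h|\to0$. Let $\bar q$ be the average of $q$ on $B_h$, so that $\bar q\to1$. Define
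$$\nu=(q-\bar q)\,\mathbf 1_{B_h}.$$
This function is constant on cells, is uniformly bounded, has integral zero and tends weakly-\* to zero. By Cauchy–Schwarz there is $c>0$ such that, for small $h$,
$$\int\nu q=\int\nu^2\ge c .$$

*Step 2: a translation.* Choose a probability density $\rho\in C_c^\infty(\Omega)$ equal to a constant $\beta>0$ near $\overline B$. Put $\rho_t=\rho(\cdot-t\kappa\xi)$ for $0\le t\le1$. Take $\kappa>0$ so small that every $\rho_t$ is supported in $\Omega$ and equals $\beta$ on a fixed neighbourhood of $\overline B$. Then $W_2(\rho_0,\rho_1)=\kappa$.

Let $J_t$ be the flux of Lemma 5 for $\rho_t$ and $v=\kappa\xi$. That lemma gives $\mathcal K(P\rho_t,J_t)\le\kappa^2+O(h)$, uniformly in $t$.

*Step 3: a cheaper curve.* For small $\varepsilon>0$, the functions $\tilde\rho_t=\rho_t+\varepsilon\beta\nu$ are probability densities. The curve $P\tilde\rho_t$ has the same time derivative as $P\rho_t$, so (3) applies with the same flux $J_t$.

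The cost changes only on faces of cells in $B_h$. For small $h$, both cells at such a face lie where $\rho_t=\beta$. The old cost $\beta\kappa^2d_\sigma|\sigma|(\xi\cdot n_{KL})^2$ of the face is then multiplied by
$$\frac1{\theta_{KL}(1+\varepsilon\nu_K,\,1+\varepsilon\nu_L)}=1-\varepsilon(\lambda_{KL}\nu_K+\lambda_{LK}\nu_L)+O(\varepsilon^2).$$
The remainder is uniform by the bound on second derivatives. Since $\sum_\sigma d_\sigma|\sigma|(\xi\cdot n_{KL})^2=\int q\le C$, summing over faces gives
$$\mathcal K(P\tilde\rho_t,J_t)\le\kappa^2-\varepsilon\beta\kappa^2\int\nu q+O(\varepsilon^2)+O(h).$$
For a sufficiently small fixed $\varepsilon$, this shows that $\limsup\mathcal W(P\tilde\rho_0,P\tilde\rho_1)<\kappa$.

Finally, $\tilde\rho_i\to\rho_i$ weakly, and hence in $W_2$. By Theorem 1(a) and (1), $\mathcal W(P\tilde\rho_i,P\rho_i)\to0$ for $i=0,1$. The triangle inequality gives
$$\limsup\mathcal W(P\rho_0,P\rho_1)<\kappa=W_2(\rho_0,\rho_1).\qquad\square$$

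This includes the counterexample of [1, Proposition 1.2]. There $\Omega=(0,1)$ is cut into intervals of alternating lengths $r/N$ and $(1-r)/N$, with $0<r<\frac12$. The points $x_K$ are the midpoints and $\lambda_{KL}=\frac12$. On interior cells $q$ takes the values $\frac1{2r}$ and $\frac1{2(1-r)}$. We may therefore take $B=(\frac14,\frac34)$, and the same pair of measures works for every $r$.

## 5. The exponent $2/3$ is optimal

Cut $\Omega=(0,1)$ into $N\ge3$ intervals of length $h=1/N$, with midpoints $x_1,\dots,x_N$. On every face use the power mean
$$\theta(a,b)=\Big(\frac{a^{-N}+b^{-N}}2\Big)^{-1/N}\le2^h\min(a,b),$$
extended by zero where $ab=0$. It is smooth on $(0,\infty)^2$ and compatible with $\lambda_{KL}=\frac12$, and $\Lambda=1$. All hypotheses of the convergence theorem of [1] hold.

**Proposition 6.** *In this example, $\mathcal W(P\delta_0,P\delta_1)\ge1+ch^{2/3}$ for some $c>0$ and all small $h$.*

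Since $(\mathcal P([0,1]),W_2)$ has diameter 1, the Gromov–Hausdorff distance in this example is exactly of order $h^{2/3}$. The mean depends on the mesh, as [1] allows. We make no claim of optimality for a fixed smooth mean.

*Proof.* Write $m_k$ for the mass of the $k$-th cell. Then
$$\mathcal A(m,\psi)\le2^h\sum_{k<N}\min(m_k,m_{k+1})\Big(\frac{\psi_{k+1}-\psi_k}h\Big)^2. \tag{13}$$
Take a curve of finite action from $P\delta_0$ to $P\delta_1$, and put $E=2^h\int_0^1\mathcal A^*\,dt$. Along the curve define
$$b=\sum_km_kx_k,\qquad r=\Big(\sum_km_k(x_k-b)^2+\frac{h^2}4\Big)^{1/2},\qquad R=\max_tr_t .$$
Then $b_1-b_0=1-h$ and $r_0=r_1=h/2$.

*The cost of spreading out.* Take $\psi_k=\dot b\,x_k+\dot r\,(x_k-b)^2/(2r)$, so that $\langle\psi,\dot m\rangle=\dot b^2+\dot r^2$. Bounding the minimum in (13) by the average gives
$$2^{-h}\mathcal A(m,\psi)\le\frac12\sum_{k,\pm}m_k\Big(\dot b+\dot r\,\frac{x_k-b\pm h/2}r\Big)^2=\dot b^2+\dot r^2 .$$
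By (2), $\dot b^2+\dot r^2\le2^h\mathcal A^*$. Integrating in time,
$$E\ge(1-h)^2+(2R-h)^2. \tag{14}$$

*The cost of staying concentrated.* By Chebyshev's inequality, mass at least $\frac34$ lies within distance $2r$ of $b$. That interval contains at most $4r/h+1\le6r/h$ midpoints, so $\max_km_k\ge h/(8R)$. Bound each $\min(m_k,m_{k+1})$ by the mass of the cell farther from a fixed heaviest cell. This gives
$$\sum_{k<N}\min(m_k,m_{k+1})\le1-\frac h{8R}.$$
Now (2) and (13) with $\psi_k=x_k$ yield $\dot b^2\le(1-\frac h{8R})\,2^h\mathcal A^*$. Hence
$$E\ge(1-h)^2\Big(1+\frac h{8R}\Big). \tag{15}$$

Use (14) if $R\ge h^{1/3}$ and (15) otherwise. In both cases $E\ge(1-h)^2(1+h^{2/3}/8)$. Therefore
$$\mathcal W(P\delta_0,P\delta_1)^2\ge2^{-h}(1-h)^2\big(1+h^{2/3}/8\big)=1+h^{2/3}/8-O(h).\qquad\square$$
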